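\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\GL}{{\rm GL}}
\newcommand{\U}{{\rm U}}
\newcommand{\USp}{{\rm USp}}
\newcommand{\sym}{{\rm sym}}
\newcommand{\Ad}{{\rm Ad}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1}\ \itshape}{\par\medskip}

\title{Cuspidality of the symmetric powers of cusp forms on GL$(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Fix a number field $F$, a unitary cuspidal automorphic representation $\pi$ of $\GL(n,\A_F)$ with $n\ge2$, and a finite set $S$ of places containing the archimedean and ramified ones. For $v\notin S$, let $q_v$ be the norm of $v$ and $c_v$ the Langlands class of $\pi_v$. If $r$ is an algebraic representation of $\GL(n,\C)$, we say that $r(\pi)$ is {\it modular} if there is an isobaric automorphic representation, again written $r(\pi)$, which is unramified with class $r(c_v)$ at every $v\notin S$. Functoriality predicts that this is always so.

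For $n=2$, the modularity of $\sym^m(\pi)$ is known for $m\le4$, together with a cuspidality criterion (\cite{GJ,KS1,KS2,Kim}). It is known for all $m$ when $\pi$ comes from a holomorphic newform (\cite{NT}). Ramakrishnan \cite{Ra} asked when $\sym^m(\pi)$ is cuspidal, granted that it is modular. Building on Wang's work \cite{Wan} on icosahedral forms, he proved that on $\GL(2)$ {\it one power decides the matter}: if all the symmetric powers are modular and the sixth is cuspidal, then they are all cuspidal.

This paper takes up the corresponding question in arbitrary rank:

\medskip
{\it Does the cuspidality of one symmetric power of $\pi$ imply that of all the others? If so, what does it say about $\pi$?}
\medskip

For $n\ge 3$ the existing results bound the number of cuspidal summands of $\sym^m(\pi)$. They assume that some preceding powers are cuspidal and that certain lifts and functorial products are modular. For large $m$, Walji \cite{Wal} obtains the bounds $3$ and $4$ for $n=3$ and $4$. For general $n$, Tsang \cite{Ts} obtains a bound close to $\binom{n}{\lfloor n/2\rfloor}$. We show that, once the lifts of $\pi$ are modular, the right number for large $m$ is $1$, and we determine the forms for which this happens.

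Let $H$ be a closed subgroup of $\U(n)$. We say that $\pi$ {\it obeys the Sato--Tate law of $H$ modulo scalars} if every $c_v$ meets $\U(n)$ and, for each continuous class function $\phi$ on $\U(n)$ which is invariant under scalars, the mean of $\phi(c_v)$ over $q_v\le x$ tends to $\int_H\phi$ as $x\to\infty$.

\begin{stmt}{Theorem A}
Suppose that $r(\pi)$ is modular for every $r$, and fix an integer $m\ge e^{23n^2}$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\sym^m(\pi)$ is cuspidal.
\item[(b)] $\sym^k(\pi)$ is cuspidal for every $k\ge1$.
\item[(c)] $\pi$ obeys the Sato--Tate law of $H$ modulo scalars, where either $H=\U(n)$, or $n\ge4$ is even and $H=\USp(n)$.
\end{enumerate}
If $H=\U(n)$, then $r(\pi)$ is cuspidal for every irreducible $r$. If $H=\USp(n)$, then $\Lambda^2(\pi)$ has an idele class character as an isobaric summand.
\end{stmt}

Like the theorem of \cite{Ra}, this is conditional on modularity. The hypothesis concerns only the lifts of $\pi$ itself. Nothing is assumed about products or lifts of their summands, and no Galois representation is involved. For tempered $\pi$, a given power requires only finitely many lifts; see Theorem A$'$ in section 2.

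Langlands \cite{La2} expects the lifts of $\pi$ to decompose like the representations of a reductive subgroup $H(\pi)$ of $\GL(n,\C)$. For actual subgroups, the irreducibility of symmetric powers was studied by Balaji and Koll\'ar \cite{BK}. Guralnick and Tiep \cite{GT} then showed, using the classification of finite simple groups, that the sixth power is decisive in every dimension. So one expects Theorem A to hold for all $m\ge6$, and our constant is very far from this. But the existence of $H(\pi)$ is not known to follow from modularity, and the whole difficulty is to manage without it. Part (c) produces this group, modulo scalars, for the forms in question.

Here is the idea of the proof. Let $\delta(k)$ be the order of the pole at $s=1$ of the Rankin--Selberg $L$-function of $\sym^k(\pi)$ and its dual. It is a non-decreasing sequence of integers. It is also an average of sequences $|u(k)|^2$, where $u$ satisfies a linear recurrence of order $n$ with roots on the unit circle. A jump of $\delta$ at $m$ makes its Hilbert transform as large as $\log m$, whereas the recurrence keeps the transform bounded. This gives (a)$\Rightarrow$(b). For (b)$\Rightarrow$(c), the theorem on idempotent measures shows that the classes $c_v$ are distributed on finitely many cosets of tori. The integrality of multiplicities forces any two weights of such a torus to be exchanged by a reflection. The weights then form a regular simplex or a cross-polytope, which gives the two groups.

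Several ingredients are classical. The logarithmic size of the Hilbert transform at a jump is familiar from Fourier series. The estimate in section 3.2 follows the method of Hal\'asz \cite{Ha}; see \cite{Ko,Er} for related inequalities. Section 3.1 starts from Langlands's deduction of temperedness from functoriality \cite{La1}, and takes the place of \cite[Lemma 3.1.1]{Ra}.

\section{Preliminaries}

\subsection{Rankin--Selberg averages}

All automorphic representations below are representations of general linear groups over $F$, unramified outside $S$. For such a $\tau$, write $c_v(\tau)$ for its Langlands class, $a_v(\tau)$ for the trace and $\deg\tau$ for the size of that class. We call $\tau$ {\it tempered} if the eigenvalues of $c_v(\tau)$ have modulus $1$ for every $v\notin S$. For a sequence $(x_v)_{v\notin S}$, put
$$
\Av x_v=\lim_{s\to1^+}\Big(\log\frac1{s-1}\Big)^{-1}\sum_{v\notin S}x_vq_v^{-s}
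$$
when the limit exists.

\begin{stmt}{Theorem 1.1.1}{\rm (\cite{JS,Sh})}
Let $\tau,\tau'$ be unitary and cuspidal.
\begin{enumerate}
\item[(i)] The eigenvalues of $c_v(\tau)$ have modulus less than $q_v^{1/2}$.
\item[(ii)] $L^S(s,\tau\times\tau'^\vee)$ converges absolutely for $\Re(s)>1$. It continues meromorphically to $\Re(s)=1$ and has no zero there. It has a pole at $1+it$ iff $\tau'\simeq\tau\otimes|\det|^{it}$, and this pole is simple.
\end{enumerate}
Moreover, the cuspidal summands of an isobaric representation, with their multiplicities, are determined by almost all of its Langlands classes.
\end{stmt}

Taking logarithms in (ii), we get
\begin{equation}
\sum_{v\notin S}|a_v(\tau)|^2q_v^{-s}\le\log\frac1{s-1}+O(1)\qquad(s\to1^+).\tag{1.1.2}
\end{equation}
If $\tau$ and $\tau'$ are also tempered, we get
\begin{equation}
\Av a_v(\tau)\overline{a_v(\tau')}=
\begin{cases}1&\text{if }\tau\simeq\tau',\\0&\text{otherwise.}\end{cases}\tag{1.1.3}
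\end{equation}

\subsection{The lifts of $\pi$}

For a decreasing sequence of integers $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$, let $r_\lambda$ be the irreducible representation of $\GL(n,\C)$ of highest weight $\lambda$. Its character $\chi_\lambda$ is a symmetric Laurent polynomial, homogeneous of degree $|\lambda|=\sum\lambda_i$. The character of $\sym^k$ is written $h_k$. Let $\Ad_k=r_{(k,0,\dots,0,-k)}$. Then
\begin{equation}
\sym^k\otimes(\sym^k)^\vee\simeq\big(\sym^{k-1}\otimes(\sym^{k-1})^\vee\big)\oplus\Ad_k.\tag{1.2.1}
\end{equation}

Suppose $\pi$ is tempered and $r(\pi)$ is modular. Then the cuspidal summands $\tau$ of $r(\pi)$ are tempered, hence unitary. By (1.1.3), the multiplicity of $\tau$ in $r(\pi)$ is $\Av\tr r(c_v)\overline{a_v(\tau)}$. When $\sym^k(\pi)$ is modular, set
$$
\delta(k)=\Av|h_k(c_v)|^2.
$$
This is the sum of the squares of the multiplicities in $\sym^k(\pi)$. So it is a positive integer, equal to $1$ iff $\sym^k(\pi)$ is cuspidal. If $\sym^{k-1}(\pi)$ and $\Ad_k(\pi)$ are modular as well, then by (1.2.1), $\delta(k)-\delta(k-1)$ is the multiplicity of the trivial character in $\Ad_k(\pi)$. Hence
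\begin{equation}
\delta(k)\ge\delta(k-1).\tag{1.2.2}
\end{equation}

\subsection{Idempotent measures}

Let $T$ be a compact torus. For a coset $C$ of a closed subgroup, let $m_C$ be the translate to $C$ of the Haar probability measure.

\begin{stmt}{Theorem 1.3.1}{\rm (\cite{Ru,Co})}
A finite complex measure on $T$ whose Fourier coefficients are all $0$ or $1$ is a finite linear combination of measures $\gamma\,m_K$, with $\gamma$ a character of $T$ and $K$ a closed subgroup.
\end{stmt}

Let $\mu$ be a positive measure whose Fourier transform $\hat\mu$ takes finitely many values. The indicator function of each non-zero level set of $\hat\mu$ is a polynomial in $\hat\mu$, so $\mu$ is a linear combination of measures to which the theorem applies. Splitting each $K$ into its components, we obtain
\begin{equation}
\mu=\sum_{C\in\mathcal C}P_C\,m_C.\tag{1.3.2}
\end{equation}
Here $\mathcal C$ is a finite set, each $C$ is the translate of a subtorus $A_C$ by a point of finite order, and $P_C$ is a non-zero trigonometric polynomial on $C$. The $m_C$ are mutually singular. Consequently $P_C\ge0$, the decomposition is unique, and the support of $\mu$ is the union of the $C$.

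\section{Statement of the Main Result}

The following statement separates the steps of Theorem A and records what each of them needs. Put $K(n)=\lceil e^{23n^2}\rceil$.

\begin{stmt}{Theorem A$'$}
Let $\pi$ be a unitary cuspidal automorphic representation of $\GL(n,\A_F)$, with $n\ge2$.
\begin{enumerate}
\item[(a)] If every $r(\pi)$ is modular, then $\pi$ is tempered.
\item[(b)] Let $\pi$ be tempered, and suppose $\sym^k(\pi)$ and $\Ad_k(\pi)$ are modular for all $k\le2m$. If $\delta(m)>\delta(m-1)$, then
$$
m<\exp\big(23n^2\delta(m-1)\big).
$$
If $m\ge K(n)$, then $\sym^m(\pi)$ is cuspidal iff $\sym^{K(n)}(\pi)$ is.
\item[(c)] Suppose every $r(\pi)$ is modular and every $\sym^k(\pi)$ is cuspidal. Then $\pi$ obeys the Sato--Tate law of $H$ modulo scalars, where either $H=\U(n)$, or $n\ge4$ is even and $H=\USp(n)$.
\item[(d)] In the first case of (c), every $r_\lambda(\pi)$ is cuspidal. In the second, $\Lambda^2(\pi)$ is the isobaric sum of an idele class character and a cuspidal representation.
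\end{enumerate}
\end{stmt}

For $n=2$, $\Ad_k$ is a twist of $\sym^{2k}$, so the hypotheses involve symmetric powers alone.

Theorem A follows at once. The only implication not listed above is (c)$\Rightarrow$(b) of Theorem A. It holds because $\sym^k$ is irreducible on both $\U(n)$ and $\USp(n)$, so that $\delta(k)=\int_H|h_k|^2=1$.

\section{Proof of Theorem A$'$, parts (a) and (b)}

\subsection{Proof of part (a)}

We have not assumed that the summands of the lifts are unitary, so a little care is needed. The {\it weight} of a cuspidal $\tau$ is the real number $w$ for which the $q_v^{-w}c_v(\tau)$ are the classes of a unitary cuspidal representation.

Let $\Pi$ be isobaric, and suppose that for each $v\notin S$ all eigenvalues of $c_v(\Pi)$ have modulus at most $q_v^w$. Considering determinants, we see that each summand of $\Pi$ has weight at most $w$, and that those of weight $w$ are twists of tempered representations. By (1.1.2) and (1.1.3),
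\begin{equation}
\Av|q_v^{-w}a_v(\Pi)|^2>0\iff\Pi\text{ has a summand of weight }w.\tag{3.1.1}
\end{equation}

Write the moduli of the eigenvalues of $c_v$ as $q_v^{\theta_i(v)}$, where $\theta_1(v)\ge\dots\ge\theta_n(v)$ and $\sum\theta_i(v)=0$. Fix $j$, and let $w_k$ be the largest weight of a summand of $(\sym^k\circ\Lambda^j)(\pi)$. By Theorem 1.1.1(i),
$$
w_k\le k\big(\theta_1(v)+\dots+\theta_j(v)\big)\le w_k+\tfrac12 .
$$
Letting $k\to\infty$, we find that $\theta_i=\theta_i(v)$ is independent of $v$.

Suppose $\theta_1>0$, and let $j$ be the number of $i$ with $\theta_i=\theta_1$. Dividing the $j$ largest eigenvalues of $c_v$ by $q_v^{\theta_1}$ gives a class $u_v$ in $\U(j)$. Since $q_v^{-\theta_1}a_v(\pi)=\tr u_v+o(1)$, (1.1.2) shows that $\Av|\tr u_v|^2=0$. Let $r=\sym^1\otimes\Lambda^{j-1}$. As $q_v\to\infty$,
\begin{align*}
q_v^{-j\theta_1}\tr r(c_v)&=\tr u_v\cdot\tr\Lambda^{j-1}(u_v)+o(1),\\
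q_v^{-j\theta_1}\tr\Lambda^j(c_v)&=\det u_v+o(1).
\end{align*}
By (3.1.1), $\Lambda^j(\pi)$ has a summand of weight $j\theta_1$, and $r(\pi)$ has none. But $\Lambda^j$ is a direct summand of $r$, and the lift attached to its complement is modular. So $\Lambda^j(\pi)$ is an isobaric summand of $r(\pi)$, a contradiction. Hence all the $\theta_i$ vanish.\qed

\subsection{Linear recurrences}

The first lemma is due to Hal\'asz \cite{Ha}. We include a proof.

\begin{stmt}{Lemma 3.2.1}
For every $d\ge1$ there is a polynomial $p$ of degree at most $d$ with $p(0)=1$, $p(1)=0$, and $|p|\le e^{2/d}$ on the unit circle.
\end{stmt}

\noindent{\it Proof}. Put $D=d+1$. For $|z|=1$ set
$$
\varphi(z)=\frac{|1+z+\dots+z^d|^2}{D^2},\qquad
\sigma(z)=\sum_{\zeta^D=1,\ \zeta\ne1}|\zeta-z|^{-2}.
$$
The identity $\sum_{\zeta^D=1}|\zeta-z|^{-2}=D^2|1-z^D|^{-2}$ gives $1/\varphi=1+|1-z|^2\sigma$.

Consider the arc through $1$ bounded by the neighbouring $D$-th roots of unity. On it, $\sigma$ is an even convex function of $\arg z$, so $\sigma\ge\sigma(1)=(D^2-1)/12$. Off this arc, $z$ is within $4/D$ of some $\zeta\ne1$. Thus $\sigma\ge d^2/16$ everywhere, and
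$$
\frac1{1-\varphi}\le1+\frac{c^2}{|1-z|^2},\qquad c=\frac4d .
$$
The logarithm of the right side has mean $2\,{\rm arcsinh}(c/2)\le c$ over the circle.

By the Fej\'er--Riesz theorem, $1-\varphi=|g|^2$ for a polynomial $g$ of degree at most $d$ with no zero in the open unit disc. Jensen's formula gives $|g(0)|\ge e^{-2/d}$. Since $|g|\le1$ on the circle and $g(1)=0$, we may take $p=g/g(0)$.\qed

\medskip

Let $E$ be the shift on sequences $u:\Z\to\C$, so that $(Eu)(k)=u(k+1)$.

\begin{stmt}{Proposition 3.2.2}
Let $t_1,\dots,t_n$ have modulus $1$, and suppose $\prod_i(E-t_i)u=0$. Let $m\ge1000n^2$ be an integer and $J=\lfloor m/(9n^2)\rfloor$. Then
$$
\sum_{a=1}^J\frac{|u(m+a)|^2-|u(m-a)|^2}{a}\ \le\ \frac{22n^2}{m}\sum_{k=0}^{m-1}|u(k)|^2 .
$$
\end{stmt}

The point is that the bound is uniform in the $t_i$, which may be close together or equal.

\medskip

\noindent{\it Proof}. Let $\mathcal U$ be the $n$-dimensional space of solutions of the recurrence, with the Hilbert norm $\|u\|^2=\sum_{k=0}^{m-1}|u(k)|^2$. Put
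$$
\eta=2.01\,n^2/m,\qquad\kappa=e^{2\eta}-1\le4.04\,n^2/m .
$$

Apply Lemma 3.2.1 with $d=\lfloor m/n\rfloor$, and write $Q(z)=\prod_ip(z/t_i)=1+\sum_{j=1}^mQ_jz^j$. On the unit circle $|Q|\le e^{2n/d}\le e^\eta$, so $\sum_{j\ge1}|Q_j|^2\le\kappa$. As $Q$ is divisible by $\prod(z-t_i)$, every $u\in\mathcal U$ satisfies $u(-1)=-\sum_{j=1}^m Q_ju(j-1)$. The same argument applies to $k\mapsto u(m-1-k)$, with the $t_i$ inverted. Hence
\begin{equation}
|u(-1)|^2\le\kappa\|u\|^2,\qquad|u(m)|^2\le\kappa\|u\|^2\qquad(u\in\mathcal U).\tag{3.2.3}
\end{equation}

It follows that $E$ and $E^{-1}$ have norm at most $e^\eta$ on $\mathcal U$. Let $V$ be the unitary factor in the polar decomposition of $E$. Then $\|E^{\pm1}-V^{\pm1}\|\le e^\eta-1$, and expanding the powers gives
\begin{equation}
\|E^a-V^a\|\le e^{|a|\eta}-1\qquad(a\in\Z).\tag{3.2.4}
\end{equation}

Fix $u$, and put $B=\kappa\|u\|^2$ and $w(a)=(V^au)(m)$. By (3.2.3), evaluation at $m$ is a linear form of norm at most $\sqrt\kappa$. Expanding in an orthonormal eigenbasis of $V$ and using the Cauchy--Schwarz inequality, we get
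$$
w(a)=\sum_j\beta_je^{ia\vartheta_j},\qquad\vartheta_j\text{ real},\qquad\sum_j|\beta_j|\le\sqrt B .
$$
The partial sums of $\sum_{a\ge1}\sin(a\vartheta)/a$ are bounded by $2$ in absolute value. Therefore
$$
\sum_{a=1}^J\frac{|w(a)|^2-|w(-a)|^2}{a}
=2i\sum_{j,l}\beta_j\overline{\beta_l}\sum_{a=1}^J\frac{\sin a(\vartheta_j-\vartheta_l)}{a}\le4B .
$$

Now $u(m+a)=(E^au)(m)$. By (3.2.4), this differs from $w(a)$ by at most $(e^{|a|\eta}-1)\sqrt B$. Since $|w(a)|\le\sqrt B$, the squared moduli differ by at most $(e^{2|a|\eta}-1)B$. By convexity, $(e^{2a\eta}-1)/a\le(e^{2J\eta}-1)/J$ for $1\le a\le J$. Also $2J\eta<1/2$. So the sum in the Proposition is at most
$$
4B+2(e^{1/2}-1)B\le5.3\,B\le\frac{22n^2}{m}\|u\|^2 .
$$
\qed

\subsection{Proof of part (b)}

Suppose $\delta(m)>\delta(m-1)$. We may assume $m\ge1000n^2$, as otherwise the asserted bound is clear. The sequence $k\mapsto h_k(c_v)$, $k\ge0$, satisfies the recurrence given by the characteristic polynomial of $c_v$, and it extends to $\Z$ as a solution. Apply Proposition 3.2.2 to it and average over $v$:
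$$
\sum_{a=1}^J\frac{\delta(m+a)-\delta(m-a)}{a}\le\frac{22n^2}{m}\sum_{k=0}^{m-1}\delta(k).
$$
By (1.2.2), each numerator on the left is at least $1$, and the right side is at most $22n^2\delta(m-1)$. Thus
$$
\log\frac{m}{9n^2}<\log(J+1)\le22n^2\delta(m-1).
$$
Since $9n^2\le e^{n^2}$, this is the first assertion.

Now let $m\ge K(n)$. If $\delta(m)=1$, then $\delta(K(n))=1$ by (1.2.2). If $\delta(m)>1$, let $m'\le m$ be the least index with $\delta(m')>1$. The first assertion, applied to $m'$, gives $m'<K(n)$. Hence $\delta(K(n))>1$.\qed

\section{Proof of Theorem A$'$, parts (c) and (d)}

Throughout this section every $r(\pi)$ is modular and every $\sym^k(\pi)$ is cuspidal. By part (a), each $c_v$ is represented by a point $t_v$ of the diagonal torus $T$ of $\U(n)$. Let $Z\subset T$ be the group of scalars. We write $t=(t_1,\dots,t_n)$ for a variable point of $T$, and $t^\gamma$, with $\gamma\in\Z^n$, for the characters of $T$.

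\subsection{The limit measure and integral functions}

For a continuous function $\phi$ on $T$ and $k\in\Z$, set
$$
\phi_k(t)=\frac1{n!}\sum_{w\in S_n}\int_Z\phi(z\cdot wt)\,z^{-k}\,dz .
$$
The average $\Av\phi_0(t_v)$ exists for Laurent polynomials $\phi$ by section 1.2, hence for all $\phi$ by uniform approximation. It defines a probability measure $\mu$ on $T$, invariant under $S_n$ and $Z$. Let $\langle\ ,\ \rangle$ be the inner product of $L^2(\mu)$.

Consider the pairs $(k,\tau)$ in which $\tau$ is a cuspidal summand of some $r_\lambda(\pi)$ with $|\lambda|=k$. The linear form $\phi\mapsto\Av\phi_k(t_v)\overline{a_v(\tau)}$ exists for the same reason as before, and it is bounded by $\deg\tau\int|\phi|\,d\mu$. So it equals $\langle\phi,b_{k,\tau}\rangle$ for a symmetric function $b_{k,\tau}$, homogeneous of degree $k$, with
\begin{equation}
|b_{k,\tau}|\le\deg\tau .\tag{4.1.1}
\end{equation}
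Let $\mathcal B$ be the family of these functions, indexed by the pairs. It contains the constant $1$, which corresponds to $k=0$ and trivial $\tau$. The number $\langle\chi_\lambda,b_{k,\tau}\rangle$ is the multiplicity of $\tau$ in $r_\lambda(\pi)$ if $|\lambda|=k$, and is $0$ otherwise.

By (1.1.3), the first of the identities
\begin{equation}
\|\phi\|^2=\sum_{b\in\mathcal B}|\langle\phi,b\rangle|^2,\qquad
\phi=\sum_{b\in\mathcal B}\langle\phi,b\rangle\,b\tag{4.1.2}
\end{equation}
holds for all linear combinations $\phi$ of the $\chi_\lambda$. By density it holds for every symmetric $\phi\in L^2(\mu)$. The second follows by polarization.

Call $\phi\in L^2(\mu)$, symmetric or not, {\it integral} if
$$
n!\,\langle t^\gamma\phi,b\rangle\in\Z\qquad\text{for all }\gamma\in\Z^n\text{ and }b\in\mathcal B .
$$
The integral functions form a module over $\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$, which is closed under weak limits. It contains $1$, because $\sum_wt^{w\gamma}$ is a $\Z$-linear combination of the $\chi_\lambda$.

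\begin{stmt}{Lemma 4.1.3}
If $\phi$ is integral and $x$ is a Laurent polynomial with complex coefficients, then $\sum_{w\in S_n}(x\phi)\circ w$ is essentially bounded.
\end{stmt}

\noindent{\it Proof}. We may take $x=t^\gamma$. The function in question is symmetric, and its inner product with $b$ is the integer $n!\langle t^\gamma\phi,b\rangle$. By (4.1.2), only finitely many of these integers are non-zero, and the function is a finite combination of the bounded functions $b$.\qed

\medskip

Taking $\phi=b=1$ in the definition, we see that the Fourier coefficients of $\mu$ lie in $\frac1{n!}\Z$. They are bounded, so $\mu$ has a decomposition (1.3.2). By uniqueness, $\mathcal C$ is stable under $S_n$, and each $A_C$ contains $Z$.

For a subtorus $A$, let $e_A\in L^\infty(\mu)$ be the function which, almost everywhere for $m_C$, is $1$ if $A_C=A$ and $0$ otherwise.

\begin{stmt}{Lemma 4.1.4}
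Each $e_A$ is integral.
\end{stmt}

\noindent{\it Proof}. A lattice is not a finite union of subgroups of smaller rank. So there is a character $t^\gamma$ which is trivial on $A$ and non-trivial on every $A_C\not\subset A$. Replacing $\gamma$ by a multiple, we may assume that $t^\gamma=1$ on $C$ whenever $A_C\subset A$. By the Riemann--Lebesgue lemma, $t^{N\gamma}$ converges weakly to $\sum_{A'\subset A}e_{A'}$ as $N\to\infty$. This sum, which has finitely many non-zero terms, is therefore integral. The Lemma follows by induction on $\dim A$.\qed

\subsection{Two consequences of cuspidality}

\begin{stmt}{Lemma 4.2.1}
Let $\xi_1\ge\dots\ge\xi_n$ be integers such that $\xi(z)=(z^{\xi_1},\dots,z^{\xi_n})$ lies in the support of $\mu$ whenever $|z|=1$. If $|\lambda|=k\ge0$ and $\sum\lambda_i\xi_i<k\xi_1$, then $\langle\chi_\lambda,h_k\rangle=0$.
\end{stmt}

\noindent{\it Proof}. Otherwise the cuspidal representation $\sym^k(\pi)$ is a summand of $r_\lambda(\pi)$. Then, for $t=t_v$, every eigenvalue of $\sym^k(t)$ is an eigenvalue of $r_\lambda(t)$. This condition on $t$ is closed and is invariant under $S_n$ and $Z$, so it holds on the support of $\mu$. Take $t=\xi(z)$ with $z$ of infinite order. Then $z^{k\xi_1}$ is an eigenvalue of $\sym^k(t)$, while the eigenvalues of $r_\lambda(t)$ are powers $z^j$ with $j\le\sum\lambda_i\xi_i$. This is a contradiction.\qed

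\medskip

Call $t$ {\it regular} if its coordinates are distinct. For such $t$,
$$
h_k(t)=\sum_i\frac{t_i^k}{D_i(t)},\qquad D_i(t)=\prod_{j\ne i}(1-t_j/t_i).
$$

\begin{stmt}{Lemma 4.2.2}
Almost every $t$ is regular, and $1/D_i\in L^2(\mu)$ for all $i$. Moreover, no ratio $t_i/t_j$ with $i\ne j$ is constant on any $C\in\mathcal C$.
\end{stmt}

\noindent{\it Proof}. For $0<\rho<1$, put $M_\rho=(1-\rho)\sum_k\rho^k|h_k|^2$. Since $\delta(k)=1$ for all $k$, we have $\int M_\rho\,d\mu=1$. At a regular point, $M_\rho$ tends to $g=\sum_i|D_i|^{-2}$ as $\rho\to1$. If the coordinate $t_i$ is repeated, then by Cauchy--Schwarz
$$
M_\rho(t)\ge(1-\rho)^2\Big|\sum_k\rho^kt_i^{-k}h_k(t)\Big|^2
=(1-\rho)^2\prod_j|1-\rho t_j/t_i|^{-2}\longrightarrow\infty .
$$
Fatou's lemma now gives the first assertion. As $|h_k|^2\le ng$, dominated convergence shows that $\int g\,d\mu=1$.

The moment $\int|h_1|^{2j}d\mu$ is the multiplicity of the trivial character in the lift attached to $(\sym^1\otimes(\sym^1)^\vee)^{\otimes j}$. It is therefore at least $\int_{\U(n)}|\tr|^{2j}$. Letting $j\to\infty$, we see that $|h_1|$ attains the value $n$ on the support of $\mu$. So some $C\in\mathcal C$ meets $Z$, and this $C$ is a subtorus. It contains regular points, so after a permutation it has a cocharacter $\xi$ with $\xi_1>\dots>\xi_n$. By Lemma 4.2.1, $h_k$ is orthogonal to $\chi_\lambda$ for every partition $\lambda\ne(k)$ of $k$.

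For $l\ge1$, the polynomial $(\sum_jt_j^l)h_k-h_{k+l}$ is symmetric and homogeneous, and has no term $t_1^{k+l}$. It is thus a combination of the $\chi_\lambda$ for partitions $\lambda\ne(k+l)$. Hence
$$
\int\Big(\sum_jt_j^l\Big)h_k\overline{h_{k+l}}\,d\mu=1 .
$$
Multiply by $(1-\rho)\rho^k$, sum over $k$, and let $\rho\to1$. Dominated convergence gives $\sum_{i,j}\int(t_j/t_i)^l|D_i|^{-2}d\mu=1$. The terms with $i=j$ already contribute $\int g\,d\mu=1$. So
$$
\sum_{i\ne j}\int(t_j/t_i)^l\,|D_i|^{-2}\,d\mu=0\qquad(l\ge1).
$$
Thus the sum over $i\ne j$ of the images of the positive measures $|D_i|^{-2}\mu$ under $t_j/t_i$ is a multiple of Haar measure on the circle. In particular it has no atom, which proves the second assertion.\qed

\medskip

It follows that $(t_j/t_i)^N\psi\to0$ weakly as $N\to\infty$, for every $\psi\in L^2(\mu)$ and $i\ne j$. If $(1-t_j/t_i)\psi$ is integral, then so is $(1-(t_j/t_i)^N)\psi$, and hence so is its weak limit $\psi$. Repeating this, and using Lemma 4.1.4, we obtain:

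\begin{stmt}{Corollary 4.2.3}
Let $D$ be a product of factors $1-t_j/t_i$ with $i\ne j$. If $e_A/D\in L^2(\mu)$, then $e_A/D$ is integral. In particular, each $e_A/D_i$ is integral.
\end{stmt}

\subsection{Reflections}

Fix $C\in\mathcal C$ and put $A=A_C$. Let $W$ be the stabilizer of $A$ in $S_n$. Give $\Lie A$ the inner product induced by the standard one on $\Lie T$. By Lemma 4.2.2, the coordinates $t_i$ define {\it distinct} weights $\omega_i\in(\Lie A)^*$. So $W$ acts faithfully and orthogonally on $\Lie A$.

By Lemma 4.1.3 and Corollary 4.2.3, for every Laurent polynomial $x$ and every $i$, the function
\begin{equation}
\Phi_x(t)=\sum_{w\in W}\frac{x(wt)}{D_i(wt)}\tag{4.3.1}
\end{equation}
is bounded almost everywhere on $C$. By continuity it is bounded on the set of regular points of $C$.

For $i\ne j$, let $Y_{ij}=\{t\in C:t_i=t_j\}$. This is a non-empty finite union of cosets of a subtorus $A_{ij}$ of codimension one in $A$.

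\begin{stmt}{Proposition 4.3.2}
The orthogonal reflection of $\Lie A$ in $\Lie A_{ij}$ is induced by an element $s_{ij}\in W$. This element exchanges $i$ and $j$ and fixes $Y_{ij}$ pointwise. If it also exchanges $k$ and $l$, then $t_k/t_l=(t_i/t_j)^{\pm1}$ on $C$.
\end{stmt}

\noindent{\it Proof}. Let $Y$ be a connected component of $Y_{ij}$. Choose $y\in Y$ such that every equation $t_k=t_l$ satisfied by $y$ holds on all of $Y$. The stabilizer $W_y$ then fixes $Y$, and hence $A_{ij}$, pointwise. So $W_y$ is either trivial or equal to $\{1,s\}$, where $s$ induces the reflection in question.

Let $X\in\Lie A$ be a non-zero vector orthogonal to $\Lie A_{ij}$, and put $y(u)=y\exp(uX)$. If $y_k=y_l$ with $k\neq l$, then $t_k/t_l$ is trivial on $A_{ij}$ but not on $A$. So $1-t_k/t_l$ has a simple zero along this curve at $u=0$. Thus $y(u)$ is regular for small $u\ne0$, and $D_i(y(u))$ vanishes to order
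$$
\nu=\#\{k\ne i:y_k=y_i\}\ge1 .
$$

Choose a Laurent polynomial $x_0$ which is non-zero at $y$ and vanishes to order at least $n$ at the other points of $Wy$. If $x$ is a multiple of $x_0$, the terms of $\Phi_x(y(u))$ with $w\notin W_y$ remain bounded as $u\to0$. If $W_y$ were trivial, $\Phi_{x_0}(y(u))$ would therefore be unbounded. So $W_y=\{1,s\}$, and $sy(u)=y(-u)$.

If $\nu\ge2$, take $x=x_0(1-t_j/t_i)^{\nu-2}$. The terms $w=1$ and $w=s$ are then both asymptotic to $cu^{-2}$, with the same $c\ne0$, which is again impossible. So $\nu=1$. As $sy=y$, it follows that $s$ preserves $\{i,j\}$. It inverts $t_i/t_j$ along the curve, so it exchanges $i$ and $j$. Since $W$ acts faithfully, $s$ does not depend on the component $Y$. We call it $s_{ij}$.

Finally, suppose $s_{ij}$ exchanges $k$ and $l$. Then $Y_{ij}\subset Y_{kl}$, so $A_{ij}=A_{kl}$ and $s_{kl}=s_{ij}$. By symmetry, $Y_{ij}=Y_{kl}$. The characters $t_i/t_j$ and $t_k/t_l$ thus have the same kernel in $A$, so they are equal or inverse on $A$. Both take the value $1$ at $y$, so the same relation holds on $C$.\qed

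\subsection{The support of $\mu$}

For even $n\ge4$, put $i'=n+1-i$. Let $T_0$ be the subtorus of $T$ on which $t_it_{i'}$ is independent of $i$. It has dimension $n/2+1$, and it is a maximal torus of $Z\cdot\USp(n)$.

\begin{stmt}{Proposition 4.4.1}
Each $C\in\mathcal C$ is either $T$ or an $S_n$-conjugate of $T_0$.
\end{stmt}

\noindent{\it Proof}. Keep the notation of section 4.3, and let $\Omega=\{\omega_1,\dots,\omega_n\}$. The $\omega_i$ span $(\Lie A)^*$ and have the same non-zero restriction to $\Lie Z$. So $\dim A$ exceeds the dimension of the affine span of $\Omega$ by one. By Proposition 4.3.2, $W$ acts transitively on $\Omega$.

Let $i,j,k$ be distinct, and suppose $\omega_k$ is not equidistant from $\omega_i$ and $\omega_j$. Then $s_{ij}$ moves $\omega_k$ to a point $\omega_l$ with $\omega_k-\omega_l=\pm(\omega_i-\omega_j)$. The mirror of $s_{ij}$ bisects both of these segments at right angles, so the four points form a rectangle. In particular, the triangle $\omega_i\omega_j\omega_k$ has a right angle at $\omega_i$ or at $\omega_j$. Its two legs must be equal, since otherwise the same argument would produce a second right angle. We conclude that
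\begin{center}
{\it every triangle in $\Omega$ is equilateral or is half of a square in $\Omega$.}
\end{center}

If all distances in $\Omega$ are equal, then $\Omega$ is a regular simplex. So $\dim A=n$ and $C=T$.

Otherwise $\Omega$ contains a square, with diagonals $\alpha\alpha^*$ and $\beta\beta^*$, say. Scale so that its side is $1$, and let $\omega$ be any other point of $\Omega$. The triangles formed by $\omega$ and the sides show that the squared distances from $\omega$ to the vertices lie in $\{\frac12,1,2\}$. The triangles formed by $\omega$ and the diagonals then show that the squared distances to the two ends of a diagonal are $(1,1)$ or $(2,2)$. Their sum is the same for both diagonals, so all four agree. They cannot all be $2$, since the triangle $\omega\alpha\beta$ would have squared sides $2,2,1$.

Hence every point of $\Omega$ other than $\alpha,\alpha^*$ is at distance $1$ from both, and $\Omega$ lies on the sphere with diameter $\alpha\alpha^*$. By transitivity, each point of $\Omega$ is at distance $\sqrt2$ from exactly one other point, necessarily its antipode, and at distance $1$ from the rest. So $\Omega$ is a cross-polytope, $n\ge4$ is even, and $\dim A=n/2+1$.

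Number the weights so that $\omega_{i'}$ is the antipode of $\omega_i$. For $j\ne i,i'$, the element $s_{ij}$ exchanges $i'$ and $j'$, and $\omega_{i'}-\omega_{j'}=-(\omega_i-\omega_j)$. Proposition 4.3.2 gives $t_it_{i'}=t_jt_{j'}$ on $C$. Thus $C\subset T_0$, and equality holds by dimension.\qed

\subsection{The density}

If $T\in\mathcal C$, put $A=T$ and $H=\U(n)$. Otherwise put $A=T_0$ and $H=\USp(n)$. In both cases $A\in\mathcal C$ is a maximal torus of $G=Z\cdot H$. Its Weyl group is its stabilizer $W$ in $S_n$, and its roots are the restrictions of the $t_i/t_j$. Let $\Delta=\prod_{\alpha>0}(1-t^{-\alpha})$, the product being over the positive roots.

By Lemma 4.2.2, $P_A/|1-t^\alpha|^2$ is integrable on $A$ for every root $\alpha$. So $P_A$ vanishes to order at least two along each component of $t^\alpha=1$. Therefore
$$
P_A=f\,|\Delta|^2/n!
$$
for a real-valued Laurent polynomial $f$ on $A$, invariant under $W$ and $Z$. We regard $f$ as a class function on $G$.

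Suppose $A=T$. Since $e_T$ is integral, $f|\Delta|^2$ has integer coefficients, and by Gauss's lemma so does $f$. The mass of $P_Tm_T$ is $\int_{\U(n)}f$, which is thus a positive integer. It must equal $1$, and so $\mathcal C=\{T\}$. In both cases, then, $\mathcal C$ consists of the $S_n$-conjugates of $A$. Weyl's integration formula gives
\begin{equation}
\int\phi\,d\mu=\int_G\phi f\qquad\text{for symmetric }\phi .\tag{4.5.1}
\end{equation}

\begin{stmt}{Proposition 4.5.2}
We have $f=1$.
\end{stmt}

\noindent{\it Proof}. It suffices to show that $f$ is constant on $H$. Take $\xi=(1,0,\dots,0)$ if $H=\U(n)$, and $\xi=(1,0,\dots,0,-1)$ if $H=\USp(n)$. The centralizer of $\xi$ in $H$ is $\U(1)\times H'$, where $H'$ is $\U(n-1)$ or $\USp(n-2)$ respectively. On this subgroup write $f=\sum_jz^jf_j$, where each $f_j$ is a linear combination of characters of $H'$.

Suppose $f$ is not constant. By $W$-invariance it depends on $z$. Also $f_{-j}=\overline{f_j}$. So the least $j$ with $f_j\ne0$ is negative; call it $-a$.

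Write $\psi_{(j,\nu)}$ for the irreducible character of $H$ whose highest weight has first coordinate $j$ and restricts to the dominant weight $\nu$ of $H'$. Then $h_k=\psi_{(k,0)}$ on $H$. For large $k$, Weyl's character formula gives
\begin{equation}
fh_k=\sum_{j\ge-a}\sum_\nu[f_j:\nu]\,\psi_{(k+j,\nu)},\tag{4.5.3}
\end{equation}
where $[f_j:\nu]$ is the coefficient in $f_j$ of the character of highest weight $\nu$.

Let $\lambda$ satisfy $|\lambda|=k$ and $\sum\lambda_i\xi_i=k-a$. Let $E_\lambda$ be the subspace of $r_\lambda$ on which $\xi(z)$ acts by $z^{k-a}$; this is the highest power that occurs. The constituents $\psi_{(j,\nu)}$ of $r_\lambda|_H$ have $j\le k-a$, and those with $j=k-a$ correspond to the constituents $\nu$ of the $H'$-module $E_\lambda$. By Lemma 4.2.1, (4.5.1) and (4.5.3),
\begin{equation}
0=\langle\chi_\lambda,h_k\rangle=\int_H\chi_\lambda\overline{fh_k}=\int_{H'}\tr E_\lambda\cdot\overline{f_{-a}} .\tag{4.5.4}
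\end{equation}

Let $H=\U(n)$. Then $E_\lambda$ is irreducible of highest weight $(\lambda_2,\dots,\lambda_n)$. For large $k$, this can be any prescribed dominant weight with sum $a$. As $f_{-a}$ is homogeneous of degree $a$, (4.5.4) gives $f_{-a}=0$, a contradiction.

Let $H=\USp(n)$. Then $E_\lambda$ is the restriction to $H'$ of the irreducible representation of $\U(n-2)$ of highest weight $\beta=(\lambda_2,\dots,\lambda_{n-1})$. Start with any dominant $\beta$ such that $|\beta|\equiv a\pmod 2$. Adding a multiple of $(1,\dots,1)$ changes neither this parity nor the restriction to $H'$. So we may assume that $\beta$ has non-negative entries and that $|\beta|\ge a$. Put
$$
\lambda_n=(a-|\beta|)/2,\qquad\lambda_1=k-a+\lambda_n .
$$
For large $k$, the weight $\lambda=(\lambda_1,\beta,\lambda_n)$ is dominant and satisfies our two conditions.

The representation ring of $H'$ is generated by the exterior powers of the standard representation, which come from $\U(n-2)$. So the characters $\tr E_\lambda$ just obtained span all characters of $H'$ on which $-1$ acts by $(-1)^a$. Since $f(-g)=f(g)$, the function $f_{-a}$ lies in this span. Again (4.5.4) gives $f_{-a}=0$, a contradiction.\qed

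\subsection{End of the proof}

By (4.5.1) and Proposition 4.5.2, the symmetric part of $L^2(\mu)$ is the space of square integrable class functions on $G$. If $H=\U(n)$, then $\|\chi_\lambda\|=1$, so every $r_\lambda(\pi)$ is cuspidal.

In both cases, we claim that {\it each $b\in\mathcal B$ is, up to sign, an irreducible character of $G$}. Indeed, $e_A/\Delta$ lies in $L^2(\mu)$, so it is integral by Corollary 4.2.3. An irreducible character of $G$ has the form $\psi=\sum_{w\in W}(t^\gamma/\Delta)\circ w$ on $A$. Hence
$$
\langle\psi,b\rangle=n!\,\langle t^\gamma e_A/\Delta,b\rangle\in\Z .
$$
By (4.1.2), $\|b\|^2\ge\|b\|^4$, so $\|b\|\le1$. Also $b\ne0$, since $\langle\chi_\lambda,b\rangle>0$ for some $\lambda$. The claim follows.

Let $H=\USp(n)$. On $G$, the character of $\Lambda^2$ is the sum of two irreducible characters, of degrees $1$ and $\binom n2-1$. Its squared norm is $2$, so $\Lambda^2(\pi)=\tau\boxplus\tau'$ with $\tau,\tau'$ cuspidal and distinct. By (4.1.2) and the claim, the two irreducible characters are $b_{2,\tau}$ and $b_{2,\tau'}$. By (4.1.1), one of $\tau,\tau'$ has degree at least $\binom n2-1$. The other is then an idele class character. This proves part (d).

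For part (c), it remains to pass from the averages $\Av$ to ordinary means. Let $|\lambda|=0$, and let $\tau$ be an idele class character occurring in $r_\lambda(\pi)$. By the claim and (4.1.1), $b_{0,\tau}$ is, up to sign, a one-dimensional character of the connected semisimple group $G/Z$. So it is constant and $\langle1,b_{0,\tau}\rangle\ne0$, which means that $\tau$ is trivial. The multiplicity of the trivial character is $\int\chi_\lambda\,d\mu=\int_H\chi_\lambda$.

By Theorem 1.1.1(ii), $L^S(s,r_\lambda(\pi))$ is therefore holomorphic and non-zero on $\Re(s)\ge1$, except for a pole of order $\int_H\chi_\lambda$ at $s=1$. The Wiener--Ikehara theorem, applied as in \cite[Appendix to Chapter I]{Se}, shows that the mean of $\chi_\lambda(c_v)$ over $q_v\le x$ tends to $\int_H\chi_\lambda$. These characters span a dense subspace of the continuous class functions on $\U(n)/Z$. This proves part (c), and completes the proof of Theorem A$'$.\qed

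\end{document}
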